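# A short proof of the minimum-cost parsimonious DCJ theorem, with a cubic time bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonaitis, Chateau and Swenson proved that the problem of finding a cheapest shortest 2-break scenario reduces, for every cost function, to the same problem on circles. For costs given by a vertex coloring, they solved it on breakpoint graphs in $O(n^4)$ time. We prove both statements from three short lemmas, and the proof gives $O(n^3)$ time.

## 1. The theorem

### Definitions

A *graph* is a finite multigraph with black and gray edges in which every vertex has equal black and gray degree. Loops are allowed and count twice. Let $e(G)$ be the number of black edges.

A *2-break* replaces two black edges $ab,cd$ by $bc,da$, where $a,b,c,d$ need not be distinct. A *cost function* assigns a number to each such replacement. A *scenario* is a sequence of 2-breaks after which the black and gray edges form the same multiset. Its cost is the sum of the costs of its moves. Let $\mu(G)$ be the least cost of a shortest scenario for $G$. This is the Minimum Cost Parsimonious Scenario (MCPS) value of [1].

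A *circle* is a connected graph in which all black and gray degrees are 1. To form a *lift* of $G$, pair off the black edge-ends with the gray edge-ends at every vertex, and give each pair its own copy of that vertex. A lift is a disjoint union of circles. Equivalently, it is a decomposition of $G$ into closed alternating trails, with each trail unrolled into a circle. A 2-break on copies is given the cost of its image in $G$.

Let $c(G)$ be the largest number of circles in a lift, that is, the size of a *maximum alternating cycle decomposition* of $G$. A graph $S$ with $c(S)=1$ is a *simple cycle*, and its lifts are its *Eulerian circles*.

Given a coloring of the vertices, the move $ab,cd\to bc,da$ is *free* if $a,c$ have the same color or $b,d$ have the same color. The *colored cost* is 0 for free moves and 1 for all others.

The *breakpoint graph* of two genomes on the same $n$ genes has $2n$ vertices of black and gray degree 1, the gene extremities. It has one further vertex $\circ$ of black and gray degree $2n$, which represents chromosome ends. Its 2-breaks model Double Cut and Join (DCJ) operations. We use only these degree conditions.

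### Statement

**Main Theorem.**

**(a)** *For every graph $G$ and every cost function, shortest scenarios have length $e(G)-c(G)$, and*

$$
\mu(G)=\min_H\ \sum_{O\text{ a circle of }H}\mu(O), \tag{1}
$$

*where $H$ ranges over the lifts of $G$ with $c(G)$ circles. In particular:*

- *for a simple cycle $S$, the value $\mu(S)$ is the minimum of $\mu$ over its Eulerian circles;*
- *$\mu(G)$ is the minimum of $\sum_{S\in D}\mu(S)$ over the maximum alternating cycle decompositions $D$ of $G$.*

**(b)** *For the colored cost, with any number of colors, a cheapest shortest scenario for a breakpoint graph on $n$ genes can be found in $O(n^3)$ time.*

### Previous results and credit

The theorem is due to Simonaitis, Chateau and Swenson [1]. Part (a) is their Theorems 1–3. Part (b), with time $O(n^4)$, is their Theorem 8. They later extended the reduction to circles to labeled graphs [2]. In [3] they used quadrangulations of a polygon to handle arbitrary costs in $O(n^4)$ time for genomes with the same chromosome ends and, together with [2], in polynomial time for general genomes. I know of no earlier bound below $O(n^4)$ for (b).

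Several ideas below are known. Counting circles is the classical argument for the DCJ distance [4, 5]. Separating edge-ends is a standard device, familiar from the configuration model. Noncrossing partitions were connected to DCJ scenarios in [6]. Monochromatic noncrossing partitions were used in [7], for a different model in which adjacencies rather than vertices are colored. The matching step comes from [1, 7], and recurrence (2) is a form of a folklore interval recurrence.

### What is new

1. **A whole scenario is lifted at once** (Lemma 1). This replaces the evolving edge partitions and the degree invariant of [1], and the vertex-by-vertex splitting of simple cycles in [1, 2].

2. **The cost of a circle is read directly from a partition of its vertices** (Lemmas 2 and 3). The proof in [1] passes through a color-merged graph, conforming edge labelings, noncrossing cycle decompositions and independent sets of arcs. It then needs an exchange argument to cut the circle open. All these intermediate steps, including Theorems 6 and 7 of [1], are bypassed. The correspondence with quadrangulations from [3] is not needed either.

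3. **One table serves all candidate circles.** This lowers the running time from $O(n^4)$ to $O(n^3)$.

The proof of the Main Theorem uses one outside result: a minimum-weight perfect matching in $K_{t,t}$ can be found in $O(t^3)$ time [8]. For completeness, the appendix also reproves the companion hardness result of [1].

## 2. Proof of (a)

First consider a disjoint union of $k$ circles with $e$ black edges in total. Deleting two black edges leaves two paths, besides the untouched circles. A 2-break either joins these paths into one circle or closes each on itself. So the number of circles rises by at most one. It rises exactly when both edges lie on one circle and each path is closed on itself. Call such a move a *split*.

Any two black edges of a circle determine a split, and the black and gray edges coincide exactly when there are $e$ circles. Hence:

> $(*)$ The shortest scenarios for a disjoint union of $k$ circles are the maximal sequences of splits. They have length $e-k$, and they are exactly the interleavings of shortest scenarios for the individual circles.

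**Lemma 1.** *The scenarios for $G$ are exactly the images of the scenarios for its lifts.*

*Proof.* The image of a scenario for a lift is clearly a scenario for $G$.

Conversely, take a scenario for $G$. Give each black edge two private endpoints, copies of its endpoints in $G$. This gives a perfect matching $M$. Perform the scenario on $M$, reconnecting the corresponding edge-ends at each step. The result is a perfect matching $N$ on the same vertices, whose image is the multiset of gray edges of $G$. Color $M$ black and $N$ gray. This is a lift of $G$, and the moves just performed are a scenario for it. ∎

Taking images preserves length and cost. By Lemma 1 and $(*)$, the minimum length of a scenario is therefore $e(G)-c(G)$, and the shortest scenarios are the images of the shortest scenarios for lifts with $c(G)$ circles. Minimizing the cost circle by circle gives (1).

For a simple cycle, (1) is the first of the two listed consequences. For the second, note that every part of a maximum decomposition is a simple cycle, since otherwise it could be decomposed further. So choosing a lift with $c(G)$ circles amounts to choosing a maximum decomposition and then, independently, an Eulerian circle of each part. This proves (a). ∎

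## 3. The colored cost of a circle

A *word* is a nonempty sequence of colored vertices. Two of its positions are *alike* if they have the same color and the same parity. A partition of the positions is *admissible* if

- any two positions in the same block are alike, and
- no two blocks *cross*: there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another.

The *rank* of a partition is the number of positions minus the number of blocks. Let $r(w)$ be the largest rank of an admissible partition of $w$.

For words $u,v$, put $\delta(u,v)=1$ if their first positions are alike in the concatenation $uv$, and $\delta(u,v)=0$ otherwise.

**Lemma 2.** *If $w$ has length 1, then $r(w)=0$. Otherwise*

$$
r(w)=\max_{w=uv}\ \bigl(r(u)+r(v)+\delta(u,v)\bigr). \tag{2}
$$

*Proof.* The first claim is clear.

($\ge$) The union of optimal partitions of $u$ and $v$ is admissible for $uv$ and has rank $r(u)+r(v)$. If $\delta(u,v)=1$, gain one more by merging the blocks $X$ and $X'$ that contain the first positions of $u$ and $v$. This creates no crossing, because no element of $X\cup X'$ lies between two elements of another block $Z$. Otherwise $Z$ would already cross $X$ in $u$, or $X'$ in $v$.

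($\le$) Take an optimal partition of $w$. If position 1 is a singleton, cut just after it. The partitions induced on the two sides have total rank $r(w)$. Otherwise, cut just before the second element of the block containing position 1. Then $\delta=1$. This block is the only one that meets both sides, since any other would cross it. So the induced partitions have total rank $r(w)-1$. ∎

Reading the vertices around a circle $O$ gives a word of even length. Its admissible partitions do not depend on the starting point or the direction of reading, so $r(O)$ is well defined.

**Lemma 3.** *The largest number of free moves in a shortest scenario for a circle $O$ is $r(O)$. Hence*

$$
\mu(O)=e(O)-1-r(O). \tag{3}
$$

*Proof.* A split cuts $O$ into consecutive paths $u=x\cdots y$ and $v=x'\cdots y'$, each beginning and ending with a gray edge. It replaces the black edges $yx',\,y'x$ by $xy,\,x'y'$. Both paths have an even number of vertices. So **the split is free exactly when $x,x'$ are alike or $y,y'$ are alike.**

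*There are at most $r(O)$ free moves.* Use induction on $e(O)$, the case $e(O)=1$ being trivial. Let the first move split $O$ into $u$ and $v$. If it is free, we may assume that $x,x'$ are alike, by reading $O$ backwards if necessary. By $(*)$ and induction, the number of free moves is at most $r(u)+r(v)+\delta(u,v)$. By (2), this is at most $r(O)$.

*An admissible partition of rank $\rho$ gives at least $\rho$ free moves.* Use induction on $\rho$, the case $\rho=0$ being trivial. Write $O=z_1\cdots z_{2m}$, and choose $i<j$ in a common block with $j-i$ minimal. Every position strictly between them is a singleton. Indeed, a blockmate inside $[i,j]$ would contradict minimality, and a blockmate outside would then give a crossing.

Since $j-i$ is even, one of the paths $z_i\cdots z_{j-1}$ and $z_{i+1}\cdots z_j$ begins and ends with a gray edge. Split it off. The split is free, because $\{z_i,z_j\}$ is $\{x,x'\}$ in the first case and $\{y,y'\}$ in the second.

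We have removed an even number of consecutive vertices, namely some singletons and one of $z_i,z_j$. So the remaining circle inherits an admissible partition of rank $\rho-1$. Apply induction to it, and finish the split-off circle with arbitrary splits.

Finally, shortest scenarios have $e(O)-1$ moves, which gives (3). ∎

For example, a circle colored $abacdc$ has the admissible partition $\{1,3\},\{2\},\{4,6\},\{5\}$ of rank 2, so $\mu=0$. In a circle colored $ababcd$, the only two alike pairs cross, so $r=1$ and $\mu=1$.

## 4. Proof of (b)

**The lifts with the most circles.** Apart from circles that avoid $\circ$, the edges of a breakpoint graph fall uniquely into alternating paths that start and end at $\circ$ and avoid it in between. A loop at $\circ$ counts as a one-edge path. Call a path *black* or *gray* if both its end edges have that color, and *mixed* otherwise. Let there be $s$ mixed paths and $t$ black paths. The degree condition at $\circ$ shows that there are also $t$ gray paths, and that $t\le n$.

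A lift joins these paths into circles. Each such circle contains a path that is black or mixed, and a path that is gray or mixed. So there are at most $s+t$ such circles. Equality holds exactly when every mixed path is closed on itself and every other such circle consists of one black and one gray path. Any black path can be joined to any gray path, in two ways.

Call the closed mixed paths and the circles avoiding $\circ$ *forced*. By (1), $\mu(G)$ is the sum of $\mu$ over the forced circles, plus the minimum weight of a perfect matching between the black and the gray paths. The weight of a pair is the smaller value of $\mu$ over its two circles.

**One table for all circles.** Make a list of words containing

- one word for each forced circle,
- one word $p$ for each black path,
- two words $q,q'$ for each gray path, one for each direction.

The word of a path lists its vertices in order, omitting the final $\circ$. The list has total length $O(n)$, and the two circles of a pair read $pq$ and $pq'$. By (3), it suffices to compute $r$ on the words of the forced circles and on all the words $pq$ and $pq'$.

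A contiguous subword of any of these either lies within one listed word, or is a suffix of one listed word followed by a prefix of another. In both cases it is determined by the places of its first and last letters in the list. So there are only $O(n^2)$ subwords **in total**. Evaluate (2) once for each, in order of increasing length. Each evaluation takes $O(n)$ time, so the whole table takes $O(n^3)$ time.

**The scenario.** Find the matching in $O(n^3)$ time. For each forced or chosen circle, trace back through (2) to obtain an optimal partition. The proof of Lemma 3 turns these partitions into $O(n)$ splits, each found by an $O(n)$-time scan. Their images in $G$ form a cheapest shortest scenario. This proves (b). ∎

## Appendix. Scenarios of unrestricted length

The following is Theorems 4 and 5 of [1], and it is not used above. The reduction is that of [1]. A permutation argument replaces their case analysis for free moves.

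**Proposition.** *Let $J$ be obtained from $G$ by merging all vertices of the same color. The minimum colored cost over all scenarios for $G$ is $e(J)-c(J)$. Deciding whether it is at most a given bound is NP-hard, even when $G$ is a circle.*

*Proof.* A scenario for $G$ projects to a scenario for $J$ in which the free moves change nothing. By (a), its cost is at least $e(J)-c(J)$.

Conversely, perform a shortest scenario for $J$ on the corresponding edges of $G$. This costs at most $e(J)-c(J)$. Take any lift of the resulting graph. Its black and gray matchings have the same multiset of color pairs, so some color-preserving permutation of its vertices takes the black matching to the gray one. Write this permutation as a product of transpositions of equally colored vertices. Each transposition either fixes the current black matching or acts on it as a free 2-break. The images of these moves complete the scenario at no further cost.

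For hardness, we use Holyer's theorem [9]: it is NP-complete to decide whether the edges of an ordinary simple graph $F$ can be partitioned into triangles. We may assume that all degrees are even, since otherwise the answer is no. We may also assume that $F$ is connected, since identifying one vertex from each component creates no new triangle.

Let $u_1,\dots,u_m,u_1$ be an Euler tour of $F$. Take a circle with $m$ gray edges, and give both ends of the $i$th gray edge the color $u_i$. Then $J$ is a black copy of $F$ with $\deg(u)/2$ gray loops at each vertex $u$. Hence $c(J)$ is the largest number of closed trails that partition the edges of $F$. Each closed trail has at least three edges. So the minimum cost $m-c(J)$ is at most $2m/3$ exactly when $F$ can be partitioned into triangles. ∎
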